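# A Little Clairvoyance on Many Machines: Optimal Bounds for Total Flow Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online minimization of total flow time in the $\varepsilon$-clairvoyant model, where the size of a job is revealed only when an $\varepsilon$ fraction of it is left. Gupta, Kaplan, Lindermayr, Schlöter, and Yingchareonthawornchai gave a $\lceil 1/\varepsilon\rceil$-competitive algorithm for one machine, which is optimal among deterministic algorithms.

We extend this result to any number $m$ of identical machines. We give a randomized $O(1/\varepsilon+\log\min\{P,n/m\})$-competitive algorithm, where $n$ is the number of jobs and $P$ is the ratio of the largest to the smallest size. For $m\ge2$ and $P\ge\varepsilon^{-2}$, we show that the optimal ratio is $\Theta(1/\varepsilon+\log P)$ with randomization and $\Theta(\varepsilon^{-1}\log P)$ without it. On one machine, in contrast, we show that no randomized algorithm beats $\lceil1/\varepsilon\rceil$.

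A variant of our algorithm needs no size information at all and is $O(\log(n/m))$-competitive. This is optimal, and it removes a factor of $\log n$ from the non-clairvoyant bound $O(\log n\cdot\log(n/m))$ of Becchetti and Leonardi.

## 1 Introduction

Jobs arrive over time and must be scheduled preemptively on $m$ identical machines. The *flow time* of a job is its completion time minus its release date, and we want to minimize the sum of the flow times. With known sizes, the problem is well understood. Shortest Remaining Processing Time (SRPT) is optimal for $m=1$ [Sch68]. For $m\ge2$ it is $O(\log\min\{P,n/m\})$-competitive, and every randomized algorithm has ratio $\Omega(\log P)$ and $\Omega(\log(n/m))$ [LR07].

A *non-clairvoyant* algorithm learns a size only when the job completes. On one machine, the best randomized ratio is $\Theta(\log n)$ [MPT94, KP03, BL04]. On parallel machines, the best known bound is the product $O(\log n\cdot\log\min\{P,n/m\})$ of the two losses [BL04].

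Yingchareonthawornchai and Torng [YT17] proposed a model between these extremes.

> **$\varepsilon$-Clairvoyant Model.** The size $p_j$ of job $j$ is hidden at its release. It is revealed once the job has been processed for $(1-\varepsilon)p_j$ time units.

Gupta et al. [GKLSY25] proved that their algorithm Shortest Lower-bound First (SLF) is $\lceil1/\varepsilon\rceil$-competitive on one machine. This leaves two questions. *Can randomization improve this ratio? And on parallel machines, does the loss from late information multiply the loss from parallelism, or add to it?*

### 1.1 Our Results

We show that the two losses add. Let $W=\sum_jp_j$, which is a lower bound on the optimal cost $\mathrm{OPT}$.

**Theorem 1.1 (Main Theorem).** *For every $m\ge1$ and $\varepsilon\in(0,1]$, there is a randomized $\varepsilon$-clairvoyant algorithm whose expected total flow time on $m$ machines is at most*
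$$O(1/\varepsilon)\cdot\mathrm{OPT}+O\big(\log(\min\{P,n/m\}/\varepsilon)\big)\cdot W .$$
*In particular, it is $O(1/\varepsilon+\log\min\{P,n/m\})$-competitive.*

Our algorithms use migration, and randomized guarantees hold against an oblivious adversary. The algorithms know $\varepsilon$, but not $n$ or $P$. As is usual for multilevel feedback, they also know some positive lower bound on the sizes. The guarantees do not depend on how loose this bound is.

The same method works without any size information.

**Theorem 1.2 (No Clairvoyance).** *For every $m\ge1$, there is a randomized non-clairvoyant algorithm that is $O(\log(n/m))$-competitive for total flow time on $m$ machines.*

This matches the lower bounds of [MPT94] for $m=1$ and of [LR07] for $m\ge2$. Since the latter holds with known sizes, hiding the sizes costs only a constant factor on two or more machines, when the ratio is measured in terms of $n/m$.

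Without randomization we obtain the product of the two losses.

**Theorem 1.3 (Deterministic Algorithms).** *For every $m\ge1$, there is a deterministic $\varepsilon$-clairvoyant algorithm with ratio $O\big(\varepsilon^{-1}\log(\min\{P,n/m\}/\varepsilon)\big)$.*

**Tightness of Our Results.** For one machine, the known randomized lower bounds were $\Omega(1/\varepsilon)$ and $3/2$ [GKLSY25, LS26]. We determine the exact value, and we match our upper bounds for parallel machines.

**Theorem 1.4 (Lower Bounds).** *Let $\varepsilon\in(0,1)$. The following hold for $\varepsilon$-clairvoyant algorithms.*

- *(a) For $m=1$, every randomized algorithm has ratio at least $\lceil1/\varepsilon\rceil$.*
- *(b) For every $m$, every randomized algorithm has ratio $\Omega(1/\varepsilon)$, already for $P\le1/\varepsilon$.*
- *(c) For every $m\ge2$ and $P\ge\varepsilon^{-2}$, every deterministic algorithm has ratio $\Omega(\varepsilon^{-1}\log P)$.*

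Together with [GKLSY25] and [LR07], this gives the following optimal ratios.

| | Deterministic | Randomized |
|---|---|---|
| $m=1$ | $\lceil1/\varepsilon\rceil$ [GKLSY25] | $\lceil1/\varepsilon\rceil$ |
| $m\ge2$, $P\ge\varepsilon^{-2}$ | $\Theta(\varepsilon^{-1}\log P)$ | $\Theta(1/\varepsilon+\log P)$ |

**Relating to Online Estimates.** In the more general model of [GKLSY26b], the algorithm receives an estimate $\hat p_j\in[p_j/\mu_2,\mu_1p_j]$ at some elapsed time of at most $(1-\varepsilon)p_j$. That paper gives the optimal ratio $O(\mu_1\mu_2/\varepsilon)$ for one machine. Our main theorem extends to this model.

**Corollary 1.5.** *If $\varepsilon$ and $\mu_1$ are known, there is a randomized $O(\mu_1\mu_2/\varepsilon+\log\min\{P,n/m\})$-competitive algorithm for online estimates on $m$ machines.*

### 1.2 Our Proof Technique

**Levels and Volume.** We start from multilevel feedback. A job reaches level $k$ when it is certain, or likely, to have at least $2^k$ work left. Establishing this takes up to $\Lambda2^k$ work, where $\Lambda\approx1/\varepsilon$ in Theorem 1.1 and $\Lambda\approx\log(n/m)$ in Theorem 1.2.

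The standard analysis considers the last time at which the levels up to $k$ had spare capacity. The roughly $m$ jobs present then can absorb $m\Lambda2^k$ work afterwards. This can leave $m\Lambda$ extra jobs at *every* level, which is where the product comes from.

**Evicting Old Jobs.** Each time level $k$ has passed $\Theta(m2^k)$ spare capacity upwards, we mark the few jobs it holds. They receive at most $2^k$ more work there and are then evicted to level $k+1$. This reduces the lost work from $m\Lambda2^k$ to $O(m2^k)$, as the Volume Lemma shows. However, an evicted job may be almost finished, so volume no longer bounds the number of jobs.

**Sleeping Jobs.** We keep the evicted jobs in stacks, called *lanes*, and probe them from the top. Each job first sleeps through a geometric number of probes, which go to the jobs below it. The Lane Lemma shows that a constant fraction of the surviving jobs still have substantial work left. Some randomness is unavoidable here, by Theorem 1.4(c).

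**No Feedback.** A level never influences the levels below it. Once we condition on the lower levels, each level therefore faces a fixed input.

### 1.3 An Illustrative Special Case of the Lane Lemma

Suppose that every job $i$ in a lane needs $d_i\ge2$ probes. Let $g_i$ be the number of probes that get down to job $i$ by time $t$. This number depends only on the jobs above $i$. If $i$ sleeps through $U_i$ probes, it survives exactly when $U_i>g_i-d_i$.

Given this event, memorylessness says that $U_i>g_i-d_i+1$ with probability at least $1/2$. In that case the job still needs two probes, so it has more than one full probe of work left. This holds however unlikely survival was.

The general case must also handle jobs that need a single probe. There we use the fact that evictions are spaced apart.

### 1.4 Related Work

All previous results on $\varepsilon$-clairvoyant flow time that we know of concern one machine. Lindermayr and Schlöter [LS26] gave an independent $O(1/\varepsilon)$ analysis of SLF, and [GKLSY26a] simplified the tight one. The recent paper [GKLSY26b] still lists [BL04] as the best non-clairvoyant result for parallel machines. For estimates of distortion $\mu$ that are given at release, Azar, Peretz, and Touitou [APT22] obtain ratio $O(\mu\log P)$ on parallel machines. Unlike ours, their algorithm needs neither migration nor knowledge of the distortion.

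We reuse several ideas.

- Comparing volumes class by class, and charging $O(m)$ jobs per class to $W$, goes back to [LR07].
- Promotion at thresholds with truncated exponential offsets is from [KP03, BL04].
- Promoting only jobs that are certified to be long follows [GKLSY25, GKLSY26b].
- Memoryless sizes followed by a stream of small jobs are the standard lower-bound tools of [MPT94], also used in [GKLSY25].

To our knowledge, the eviction rule and the lanes are new.

### 1.5 Paper Organization

Section 2 fixes notation. Section 3 defines the algorithm and derives Theorems 1.1 and 1.2 from three lemmas, which are proved in Sections 4, 5, and 6. Section 7 proves Theorem 1.4. Section 8 proves Theorem 1.3 and Corollary 1.5.

## 2 Preliminaries

Jobs are numbered $1,\dots,n$ in order of their release dates $q_j\ge0$. We scale time so that the known lower bound on the sizes is $1$. We write $e_j(t)$ for the processing that job $j$ has received from the algorithm by time $t$.

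A schedule gives each active job a rate in $[0,1]$, with total rate at most $m$. As for SLF, fractional rates are realized by fine time-sharing. Let $\mathrm{ALG}(t)$ and $\mathrm{OPT}(t)$ be the sets of active jobs of the algorithm and of a fixed optimal schedule. The cost of a schedule is the integral of its number of active jobs.

We write $x^+=\max\{x,0\}$, and in asymptotic bounds $\log x$ means $\log_2\max\{x,2\}$. We use Ville's inequality: a nonnegative supermartingale with $M_0=1$ satisfies $\Pr[\max_iM_i\ge x]\le1/x$.

## 3 The Algorithm and Analysis

### 3.1 Limits and the Cascade Algorithm

Each job $j$ has *limits* $0=b_{j,-1}\le b_{j,0}\le b_{j,1}\le\dots\le p_j$. The algorithm must be able to recognize the moment at which $e_j$ reaches a limit. For a parameter $\Lambda\ge1$ and all $k\ge0$, we require
$$b_{j,k}\le\Lambda2^k,\qquad\text{and}\qquad b_{j,k}=p_j\ \text{ or }\ b_{j,k}\ge b_{j,k-1}+2^k.\tag{1}$$
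Job $j$ is *unlucky at level $k$* if $0<p_j-b_{j,k-1}<2^k$. Since $p_j\ge1$, no job is unlucky at level $0$. We use two choices of limits.

**Certified limits**, for Theorem 1.1. Let $b_{j,k}=2^{k+1}/\varepsilon$ if $p_j\ge(1+1/\varepsilon)2^{k+1}$, and $b_{j,k}=p_j$ otherwise. The algorithm can test this condition at elapsed time $2^{k+1}/\varepsilon$: either it knows $p_j$, or more than $\varepsilon p_j\ge2^{k+1}$ work is left. Condition (1) holds with $\Lambda=4/\varepsilon$, and no job is ever unlucky.

**Random limits**, for Theorem 1.2. Let $\lambda_j=\lceil32\ln(1+j/m)\rceil$. Draw independent $G_{j,k}\in\{0,\dots,\lambda_j\}$ with $\Pr[G_{j,k}\ge i]=(15/16)^i$ for $0\le i\le\lambda_j$. Set
$$b_{j,k}=\min\{p_j,\ (3\lambda_j-G_{j,k})2^{k+1}\}.$$
Recognizing these limits needs no size information. The second term lies in $[4\lambda_j2^k,6\lambda_j2^k]$, so (1) holds with $\Lambda=6\lambda_n=O(\log(n/m))$.

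**The Cascade Algorithm.** Every active job is at some level $k\ge0$, and new jobs enter level $0$. Each level keeps its jobs in a queue in order of entry, with ties broken by index. Let $N_k(t)$ be the length of the queue. Its first $\min\{N_k,m\}$ jobs are the *heads*. A head remains a head until it leaves the level.

Level $k$ is offered capacity $c_k$ and uses $w_k$ of it, where
$$c_0=m,\qquad w_k=c_k\cdot\frac{\min\{N_k,m\}}m,\qquad c_{k+1}=c_k-w_k.\tag{2}$$
Its *clock* is $\tau_k(t)=\frac1m\int_0^tc_k$. Level $k\ge1$ begins a *slot* whenever $\tau_k$ first reaches a multiple of $2^k$. It *ticks* whenever $\tau_k$ first reaches a multiple of $2^{k+1}$. Both include the multiple $0$. Each level $k\ge1$ also has $m$ stacks, its *lanes*.

1. **Promotion.** A job at level $k$ whose elapsed time reaches $b_{j,k}<p_j$ moves to level $k+1$.
2. **Eviction.** When level $k+1$ ticks, all jobs at level $k$ are *marked*. A marked job that receives $2^k$ further units without reaching $b_{j,k}$ is *evicted* to level $k+1$.
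3. **Lanes.** When level $k$ ticks, consider the jobs evicted into it since its previous tick. The $i$-th of them is assigned to lane $i$. Unless it has already become a head, it is pushed onto that lane, *asleep*. A job leaves its lane when it becomes a head or its elapsed time reaches $b_{j,k-1}$. Its place in the queue is not affected.
4. **Selection.** At the beginning of a slot, each lane is scanned from the top. A sleeping job that is scanned wakes up with probability $1/2$. The scan stops at the first job that is awake or wakes up, and *selects* it for this slot.
5. **Rates.** A selected job runs at rate $c_k/m$ until the slot ends or it leaves its lane. If the lanes use total rate $x$, each head runs at rate $(c_k-x)/m$. The other jobs of the level wait.

Lanes are nonempty only when $N_k>m$, so these rates sum to $w_k$. No job at level $k$ runs faster than $c_k/m\le1$.

Among simultaneous events, marking comes first, then releases, completions and moves, then pushes, and finally selection. The state *at time $t$* is the state before the events at $t$. The *randomness of level $k$* consists of its coin tosses and the variables $G_{j,k}$.

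**Observation 3.1.**

- *(a) A tick of level $k+1$ marks at most $m-1$ jobs. They are heads, and they leave level $k$ before the next tick of level $k+1$.*
- *(b) A non-head at level $k$ has $e_j\le b_{j,k-1}$, and only heads move up.*
- *(c) A job that moves from level $k$ to level $k+1$ has received at least $2^k$ work at level $k$. Hence every job that reaches level $k$ has $p_j\ge2^{k-1}$.*
- *(d) The randomness of levels $0,\dots,k$ determines the evolution of these levels, the clock $\tau_{k+1}$, and all entries into level $k+1$.*

*Proof.* Just before a tick at a positive time we have $c_{k+1}>0$, so $N_k<m$. Whenever $c_{k+1}>0$, every head of level $k$ runs at rate $c_k/m\ge c_{k+1}/m$. So a marked job has left by the time $\tau_{k+1}$ has advanced by $2^k$. This proves (a), which also shows that $m$ lanes suffice.

Part (b) follows from Rule 3, (1), and (a). Part (c) follows from Rule 2 for evicted jobs and from (1) for promoted jobs. For (d), the only rule by which level $k$ refers to a higher level is Rule 2, and $\tau_{k+1}$ is determined by $N_0,\dots,N_k$. ∎

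### 3.2 The Main Technical Statements

A job at level $k$ is *heavy* if $b_{j,k}-e_j\ge2^k$. The first lemma bounds the number of heavy jobs, for every outcome of the random choices.

**Lemma 3.2 (Volume Lemma).** *For every time $t$, there are numbers $\omega_k(t)\ge0$ with $\sum_k\omega_k(t)\le7|\mathrm{OPT}(t)|$ such that level $k$ has at most $18m+\Lambda\omega_k(t)$ heavy jobs.*

The next two lemmas control the jobs that are not heavy.

**Lemma 3.3 (Lane Lemma).** *Fix $t$ and $k\ge1$. There is a random variable $X_k(t)\ge0$ with mean $O(1)$ such that the following holds. If the lanes of level $k$ contain $h$ heavy jobs at time $t$, then they contain at most $8h+O(m)+X_k(t)$ jobs.*

**Lemma 3.4 (Luck Lemma).** *With random limits, there is a random set $\mathcal E$ of jobs with $\mathbb E|\mathcal E|\le m$ and the following property. For fixed $t$ and $k\ge1$, the number of non-heads of level $k$ that are unlucky at level $k$ and are not in $\mathcal E$ is at most*
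$$m+\tfrac14\big(N_{k-1}(t)+N_k(t)\big)+Y_k(t),$$
*where $Y_k(t)\ge0$ has mean $O(1)$.*

With certified limits, the same statement holds trivially with $\mathcal E=\emptyset$ and $Y_k=0$. We also set $N_{-1}=X_0=Y_0=0$.

The following theorem gives Theorem 1.1 with $\Lambda=4/\varepsilon$, and Theorem 1.2 with $\Lambda=6\lambda_n$.

**Theorem 3.5.** *With either choice of limits, the expected cost of Cascade is at most $O(\Lambda)\cdot\mathrm{OPT}+O(\log(\Lambda\min\{P,n/m\}))\cdot W$.*

*Proof.* **Counting the jobs at one time.** There are four kinds of jobs at level $k$:

- at most $m$ heads;
- at most $m$ evicted jobs that wait for the next tick;
- jobs in lanes;
- other non-heads, all of which have $e_j=b_{j,k-1}$.

By (1), a job of the last kind is heavy unless it is unlucky. Let $\xi_k$ be the number of jobs of $\mathcal E$ at level $k$. The three lemmas give an absolute constant $C\ge1$ such that
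$$N_k\le C\min\{N_k,m\}+8\Lambda\omega_k+\tfrac14(N_{k-1}+N_k)+(X_k+Y_k+\xi_k)\mathbf 1[N_k>m].$$
Here the case $N_k\le m$ is trivial. Summing over $k$ and rearranging,
$$\begin{aligned}\tfrac12|\mathrm{ALG}(t)|\le{}&56\Lambda|\mathrm{OPT}(t)|+C\sum_k\min\{N_k,m\}\\&+\sum_k(X_k+Y_k)\mathbf 1[N_k>m]+|\mathcal E|\cdot\mathbf 1[\exists k:N_k>m].\end{aligned}\tag{3}$$

**Integrating over time.** Define the deterministic quantities
$$n_k=|\{j:p_j\ge2^{k-1}\}|,\qquad H_k=\sum_j\min\{p_j,\Lambda2^k\},\qquad\Psi=\sum_k\min\{1,n_k/m\}\,H_k.$$
We have $N_k\le n_k$ by Observation 3.1(c). The total work done at levels up to $k$ is at most $H_k$ by (1).

For the second term of (3), equation (2) gives
$$\min\{N_k,m\}=w_k+\frac{\min\{N_k,m\}}m\sum_{i<k}w_i.$$
Therefore
$$\int\sum_k\min\{N_k,m\}\,dt\le W+\Psi.\tag{4}$$

For the third term, consider a non-idling single machine on which job $j$ has release date $q_j$ and size $\min\{p_j,\Lambda2^k\}$. Let $B_k$ be its set of busy times. This is a deterministic set of measure $H_k$.

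Consider the work that Cascade will still do at levels up to $k$ on the jobs released so far. It grows by at most $\min\{p_j,\Lambda2^k\}$ when $j$ is released. While it is positive, it falls at rate at least $1$, because the lowest nonempty level is offered capacity $m$. So it never exceeds the backlog of the single machine. Hence $N_k(t)>m$ implies $t\in B_k$ and $n_k>m$. The expected integral of the third term is thus $O(\sum_{k:n_k>m}H_k)=O(\Psi)$.

For the last term, all capacity is in use whenever some $N_k>m$. This happens for at most $W/m$ time, so the expected integral is at most $W$.

**Bounding $\Psi$.** We split the levels into four groups.

- Levels with $\Lambda2^k\le W/n$ contribute at most $\sum n\Lambda2^k\le2W$.
- Levels with $2^k>2\max_jp_j$ have $n_k=0$.
- Job $j$ is counted by $n_k$ for at most $4p_jm/W$ levels with $2^k>W/m$. So these levels have $\sum n_k\le4m$, and they contribute at most $4W$.
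- The remaining levels satisfy $W/(n\Lambda)<2^k\le\min\{2\max_jp_j,W/m\}$. Since $W/n\ge\min_jp_j$, there are $O(\log(\Lambda\min\{P,n/m\}))$ of them. Each contributes at most $W$.

Thus $\Psi=O(\log(\Lambda\min\{P,n/m\}))\cdot W$, and the theorem follows from (3). ∎

## 4 Proof of the Volume Lemma

We first find a time window in which almost all capacity goes to recently released jobs at low levels.

**Lemma 4.1 (Windows).** *For all $t$ and $k$, there is $s\le t$ such that the set $J$ of jobs released in $[s,t)$ satisfies:*

1. *every job at a level $\le k$ at time $t$ belongs to $J$;*
2. *during $[s,t)$, the jobs of $J$ receive at least $m(t-s)-18m2^k$ work at levels $\le k$.*

*Proof.* We use induction on $k$, starting from $k=-1$ with $s=t$. Let $k\ge0$. Let $\sigma$ be the second-to-last tick of level $k+1$ strictly before $t$, or $\sigma=0$ if there is no such tick. Then
$$\int_\sigma^tc_{k+1}\le2\cdot m2^{k+2}=8m2^k.$$
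Let $s$ be the time given by the induction hypothesis for $\sigma$ and $k-1$. Call a job *old* if it was released before $s$. If $\sigma=0$, there are no old jobs.

At time $\sigma$, every old job is finished or at a level $\ge k$. The old jobs at level $k$ are marked at $\sigma$. By Observation 3.1(a), they have left level $k$ by the next tick, which precedes $t$. This proves the first claim.

For the second claim, we bound the capacity that does not go to $J$ at levels $\le k$. During $[s,\sigma)$ it is at most $18m2^{k-1}$, by induction. During $[\sigma,t)$, at most $8m2^k$ is passed to level $k+1$, and the marked old jobs receive at most $m2^k$ at level $k$. The total is at most $18m2^k$. ∎

*Proof of Lemma 3.2.* Let $\ell_j$ be the highest level that job $j$ has reached by time $t$. Fix $k$, and take $s$ and $J$ from Lemma 4.1.

We first show that $\ell_j\le k+5$ for all $j\in J$. The second claim of Lemma 4.1 implies $\int_s^tc_{k+1}\le18m2^k$. A job above level $k$ runs at rate at most $c_{k+1}/m$, so $j$ has received at most $18\cdot2^k$ work above level $k$. If $\ell_j\ge k+2$, then Observation 3.1(c) gives $2^{\ell_j-1}\le18\cdot2^k$, as needed.

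Let $y_j$ be the work that $j$ has received at levels $\le k$. Let $v_j=b_{j,k}-e_j(t)$ if $j$ is at level $k$, and $v_j=0$ otherwise. By (1),
$$y_j+v_j\le\min\{p_j,\ \Lambda2^{\min\{k,\ell_j\}}\}.$$
The optimal schedule processes all of $J\setminus\mathrm{OPT}(t)$ within $[s,t]$, so these jobs have total size at most $m(t-s)$. Hence
$$\sum_jv_j+m(t-s)-18m2^k\ \le\ \sum_{j\in J}(y_j+v_j)\ \le\ m(t-s)+\Lambda\!\!\sum_{j\in J\cap\mathrm{OPT}(t)}\!\!2^{\min\{k,\ell_j\}}.$$
Define
$$\omega_k(t)=\sum_{j\in\mathrm{OPT}(t):\ \ell_j\le k+5}2^{\min\{k,\ell_j\}-k}.$$
The number of heavy jobs at level $k$ is at most $2^{-k}\sum_jv_j\le18m+\Lambda\omega_k(t)$. Each job of $\mathrm{OPT}(t)$ contributes at most $5+2$ to $\sum_k\omega_k(t)$. ∎

## 5 The Lane Lemma

Fix $t$ and $k\ge1$, and condition on the randomness of the levels below $k$. By Observation 3.1(d), this fixes the slots of level $k$. It also fixes the jobs assigned to each lane, their limits $b_{j,k-1}$, and their elapsed times on entry.

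Draw the coins in advance, and let $U_j$ be the number of tosses that job $j$ fails before it wakes up. The $U_j$ are independent, with $\Pr[U_j\ge u]=2^{-u}$ for integers $u\ge0$.

### 5.1 The Ideal Lane

Fix one lane. In the *ideal lane*, every assigned job is pushed, and it leaves only when it reaches $b_{j,k-1}$. Number the jobs pushed onto it before time $t$ as $1,2,\dots$, starting from the most recent.

Suppose that job $i$ is the bottom job of the real lane at time $t$. Then $i$ has never been a head of level $k$, and so neither has any later entrant. The treatment of a job in a lane depends only on the job itself and the jobs above it. Therefore jobs $1,\dots,i$ have behaved identically in the real and ideal lanes. It suffices to analyze the ideal lane for all $i$ simultaneously.

Let $d_i\ge1$ be the number of slots that job $i$ needs to reach $b_{i,k-1}$, where a slot provides $2^k$ work. Call $i$ *short* if $d_i=1$, and *long* otherwise. Let $g_i$ count the slots that begin before $t$, at or after the push of $i$, and in which none of the jobs $1,\dots,i-1$ is selected. Job $i$ is selected in
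$$a_i=\min\{d_i,(g_i-U_i)^+\}$$
of these slots. At least two slots begin between consecutive pushes, so
$$g_{i+1}\ge2+g_i-a_i\ge2+(g_i-d_i)^+.\tag{5}$$
The value $g_i$ is a function of $U_1,\dots,U_{i-1}$.

Let $A_i=\mathbf 1[a_i\le d_i-1]$ and $R_i=\mathbf 1[a_i\le d_i-2]$. Every job in the lane has $A_i=1$, except possibly one that is in its last slot. If $R_i=1$, the job is in the ideal lane and is more than $2^k$ away from $b_{i,k-1}\le b_{i,k}$, so it is heavy. Given $U_1,\dots,U_{i-1}$,
$$\pi_i:=\Pr[A_i=1]=2^{-(g_i-d_i+1)^+},$$
and for long jobs,
$$\Pr[R_i=1]=2^{-(g_i-d_i+2)^+}\ge\pi_i/2.$$

**Claim 5.1.** *For every $i$, we have $\sum_{h\le i,\ h\text{ short}}\pi_h\le2+\sum_{h\le i,\ h\text{ long}}\pi_h$.*

*Proof.* If $h\ge2$ is short, then (5) gives
$$\pi_h=2^{-g_h}\le\tfrac14\,2^{-(g_{h-1}-d_{h-1})^+}\le\tfrac12\pi_{h-1}.$$
So the sum over short jobs is at most $1+\frac12\sum_{h\le i}\pi_h$. Rearranging proves the claim. ∎

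**Claim 5.2.** *The variable $Z=\max_{i\ge0}\sum_{h\le i}(A_h-8R_h)$ satisfies $\Pr[Z\ge z]\le e^{1/2}(4/5)^z$.*

*Proof.* Let $F_h=(5/4)^{A_h}5^{-R_h}$. Given $U_1,\dots,U_{h-1}$, its mean is $1+\pi_h/4-\Pr[R_h=1]$. This is at most $e^{\pi_h/4}$ for a short job and at most $e^{-\pi_h/4}$ for a long job. Hence
$$M_i=\prod_{h\le i}F_h\cdot\exp\Big(\tfrac14\sum_{h\le i,\ h\text{ long}}\pi_h-\tfrac14\sum_{h\le i,\ h\text{ short}}\pi_h\Big)$$
is a nonnegative supermartingale with $M_0=1$. By Claim 5.1 and $(5/4)^8\ge5$,
$$(5/4)^{\sum_{h\le i}(A_h-8R_h)}\le\prod_{h\le i}F_h\le e^{1/2}M_i.$$
Ville's inequality finishes the proof. ∎

### 5.2 Proof of Lemma 3.3

Taking $i$ to be its bottom job, a real lane with $h$ heavy jobs has at most $8h+1+Z$ jobs. Under our conditioning, the $m$ ideal lanes are independent. By Claim 5.2, the sum $S$ of their variables $Z$ has mean $O(m)$ and variance $O(m)$.

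Set $X_k(t)=(S-\mathbb ES-m)^+$, so that $S\le O(m)+X_k(t)$. Since $(x-m)^+\le x^2/(4m)$ for all real $x$, we have $\mathbb EX_k(t)\le\operatorname{Var}(S)/(4m)=O(1)$. This holds for every outcome of the lower levels. ∎

## 6 The Luck Lemma

*Proof of Lemma 3.4.* **The exceptional jobs.** Let $\mathcal E$ contain each job $j$ that is unlucky at some level $k\ge1$ with $G_{j,k-1}=\lambda_j$. This requires $2\lambda_j2^k<p_j<(2\lambda_j+1)2^k$, which holds for at most one $k$. Therefore
$$\mathbb E|\mathcal E|\le\sum_j(15/16)^{\lambda_j}\le\sum_{j\ge1}(1+j/m)^{-2}\le m.$$

**A bound for all suffixes.** Fix $t$ and $k\ge1$, and condition on the randomness of the levels below $k-1$. List the jobs that enter level $k-1$ before $t$, in order of entry. By Observation 3.1(d), this list is now fixed, and the variables $G_{j,k-1}$ are still independent.

Call $j$ a *candidate* if $b_{j,k-1}<p_j$, and let $\chi_j$ be the indicator of this event. Let $u_j$ indicate that $j$ is unlucky at level $k$ and $G_{j,k-1}<\lambda_j$.

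At most one value $i$ of $G_{j,k-1}$ makes $j$ unlucky at level $k$. If this value exists, $j$ is a candidate exactly when $G_{j,k-1}\ge i$. Hence $\mathbb Eu_j\le\mathbb E\chi_j/16$, and
$$\mathbb E\,2^{4u_j-\chi_j}=1+\tfrac{15}2\mathbb Eu_j-\tfrac12\mathbb E\chi_j\le1.$$
Let $Y_k(t)$ be the maximum of $\sum_{j\in Q}(u_j-\chi_j/4)$ over all suffixes $Q$ of the list, including the empty one. Ville's inequality, applied from the end of the list, gives $\Pr[4Y_k(t)\ge z]\le2^{-z}$. So $\mathbb EY_k(t)=O(1)$.

**Choosing the suffix.** We may assume that level $k$ has a non-head at time $t$. Let $f$ be the first one in its queue, and let $t_f$ be the time at which $f$ entered level $k$. Let $Q$ be the longest suffix of the list that contains no job that was a head of level $k-1$ before $t_f$. It has two properties.

- *At most $m$ non-heads of level $k$ lie outside $Q$.* Such a job $j$ left level $k-1$ at time $t_f$ or later. Since $j\notin Q$, either $j$ or a later entrant was a head of level $k-1$ before $t_f$. So $j$ was one of the at most $m$ heads just before $t_f$.
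- *Every candidate in $Q$ is at level $k-1$ or $k$ at time $t$.* A candidate cannot finish at level $k-1$. If it has moved up, it did so after $t_f$, because it first needed positive processing as a head. It is therefore behind $f$ and has never been a head of level $k$. By Observation 3.1(b), its elapsed time is at most $b_{j,k-1}<p_j$, so it is still at level $k$.

Consequently, the number of jobs counted by the lemma is at most
$$m+\sum_{j\in Q}u_j\le m+\tfrac14\sum_{j\in Q}\chi_j+Y_k(t)\le m+\tfrac14\big(N_{k-1}(t)+N_k(t)\big)+Y_k(t).\qquad∎$$

## 7 Lower Bounds

For randomized algorithms we use Yao's principle. We also use the following standard fact [MPT94].

**Proposition 7.1.** *Suppose that at some time the algorithm has, in expectation, at least $g$ jobs with at least $z$ work left, while some schedule has at most $g^*$ active jobs. Then its ratio is at least $g/(g^*+m)$.*

*Proof.* From that time on, release $m$ jobs of size $z$ every $z$ time units. Before $(i+1)z$ time has passed, the algorithm can finish at most $m(i+1)$ of the new jobs and the jobs that had at least $z$ work left. So it keeps at least $g$ active jobs in expectation throughout the stream. The other schedule runs the new jobs on arrival and keeps at most $g^*+m$. Let the length of the stream tend to infinity. ∎

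### 7.1 The Optimal Lower Bound for One Machine

*Proof of Theorem 1.4(a).* Let $\kappa=\lceil1/\varepsilon\rceil-1$, so that $\kappa\varepsilon<1$. Fix a small $\eta>0$, let $x=\ln(\kappa/\eta)$, and choose $L$ with $\kappa(\varepsilon L+1+x)\le L-1$.

A *round* releases $\nu\ge2$ jobs at once. Their sizes are $\min\{1+E_j,L\}$, where the $E_j$ are independent exponentials of mean $1$. We take $\nu$ so large that some job has size $L$ with probability at least $1-\eta$. The round lasts $T=\sum_jp_j-\max_jp_j$ time units, so an offline schedule can finish all but one of its jobs.

Let $z_0=\min\{\varepsilon,1/\nu\}$. We claim that, with probability at least $1-2\eta$, a deterministic algorithm ends the round with at least $\kappa+1$ of its jobs having at least $z_0$ work left.

Consider the run in which nothing more is released. It agrees with the real run until the round ends. Let $\tau$ be the first time, measured from the start of the round, at which at most $\kappa$ of its jobs are unrevealed. If $T<\tau$, the claim holds, because an unrevealed job has more than $\varepsilon p_j\ge\varepsilon$ work left.

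Now condition on the history up to $\tau<\infty$. A revealed job has at most $\varepsilon L$ work left. For an unrevealed job with elapsed time $e$, the history says only that $p_j>e/(1-\varepsilon)$. By memorylessness, $p_j-\max\{1,e/(1-\varepsilon)\}$ is stochastically dominated by an exponential of mean $1$. Also, $e/(1-\varepsilon)-e\le\varepsilon L$. So with probability at least $1-\kappa e^{-x}=1-\eta$, every job has at most $\varepsilon L+1+x$ work left at time $\tau$.

If this event occurs and $T\ge\tau$, then the $\kappa$ largest remaining sizes at time $T$ sum to at most $L-1$. If some job has size $L$, the total remaining work at time $T$ is at least $L$. So the $(\kappa+1)$-st largest remaining size is at least $1/\nu$. This proves the claim.

Run $R$ independent rounds consecutively, scaling round $r$ by $\beta^r$. Choose $\beta>0$ so small that the rounds after round $r$ last at most $z_0\beta^r/2$ in total. At the end, the algorithm has in expectation at least $(1-2\eta)R(\kappa+1)$ jobs with at least $z_0\beta^R/2$ work left. The offline schedule has $R$ jobs. Apply Proposition 7.1, and let $R\to\infty$ and $\eta\to0$. ∎

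### 7.2 The Randomized Lower Bound for Parallel Machines

This construction adapts the single-machine instances of [MPT94, GKLSY25].

*Proof of Theorem 1.4(b).* We may assume $K=\lfloor1/\varepsilon\rfloor\ge2$. At time $0$, release $\nu$ jobs with independent sizes $\min\{K,\Gamma_j\}$, where $\Gamma_j$ is geometric on $\{1,2,\dots\}$ with mean $2$. Let $\bar p$ be the mean size, $\Delta=\nu^{3/4}$, and $T=(\bar p\nu-\Delta)/m$. From time $T$ on, release a long stream of $m$ unit jobs per time unit.

Given the algorithm's history, every active job has expected remaining size at most $3$. This is clear for stream jobs and revealed jobs. For an unrevealed job with elapsed time $e$, the size exceeds $e/(1-\varepsilon)$ by at most $2$ in expectation, and $e/(1-\varepsilon)-e\le\varepsilon K\le1$. At each time during the stream, the expected remaining work is at least $\Delta$. So the algorithm has at least $\Delta/3$ active jobs in expectation.

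Fix $K$ and $m$, and let $\nu$ grow. By Chebyshev's inequality, with probability $1-O(\nu^{-1/2})$ the initial jobs have total size at most $\bar p\nu+\Delta$, and at least $\lceil2\Delta/K\rceil+m$ of them have size $K$. Set that many aside. The others have total size at most $m(T-K)$, so list scheduling finishes them by time $T$.

An offline schedule therefore has at most $2\Delta/K+O(\sqrt\nu)$ active jobs in expectation during the stream. As $\nu\to\infty$, the resulting lower bound tends to $K/6$. ∎

### 7.3 The Lower Bound for Deterministic Algorithms

*Proof of Theorem 1.4(c).* For $\varepsilon>1/2500$, the $\Omega(\log P)$ bound of [LR07] suffices. So assume $\varepsilon\le1/2500$, and set
$$h=\lfloor m/2\rfloor,\qquad R=\lfloor1/(2500\varepsilon)\rfloor,\qquad F=\lfloor\log_2(\varepsilon P/25)\rfloor.$$
Since $\varepsilon P\ge\sqrt P\ge2500$, we have $F\ge\frac14\log_2P$.

**The instance.** To *close* a job with current elapsed time $e$, the adversary fixes its size to be $e/(1-\varepsilon)+1$. This is consistent with the job having been unrevealed so far.

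There are phases $f=1,\dots,F$. Phase $f$ consists of $R$ consecutive rounds of *scale* $x=2^{F-f}/\varepsilon$. A round lasts $2x$ time and starts by releasing $2m$ jobs.

At the midpoint of the round, its $h$ least processed jobs become *keepers*. Its other jobs are *helpers* and are closed at once. A keeper is closed when its elapsed time reaches $24x$, or at the end $T$ of the last phase, whichever comes first. All sizes lie in $[1,P]$.

Let $x_j$ be the scale of job $j$, and let $r_j$ be its remaining size at time $T$ in the algorithm's schedule. We record three facts.

- Every job has $r_j\le49\varepsilon x_j$.
- A helper has at most $3\varepsilon x_j$ work left when it is closed, and has size at most $2x_j$.
- A keeper receives at most $mx_j/(2m-h+1)\le2x_j/3$ work in the first half of its round. Hence, at every time $u$ from the end of its round on,
$$e_j(u)+r_j\le u-q_j-x_j/3+49\varepsilon x_j\le u-q_j-x_j/6.\tag{6}$$

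**The algorithm has many jobs.** From the start of a phase of scale $x$ until $T$, the algorithm does at most $4mRx$ work. So at most $mR/6\le hR/2$ keepers of this phase reach elapsed time $24x$. At time $T$, the algorithm therefore has at least $FRh/2\ge FRm/6$ jobs with at least one unit of work left.

**An offline schedule finishes everything by $T$.** Apply max-flow min-cut to the standard network of jobs and time intervals [Hor74]. It suffices to show that every set $S$ of jobs satisfies
$$\sum_{j\in S}p_j\le\int_0^T\min\big\{m,\ |\{j\in S:q_j\le t\}|\big\}\,dt.\tag{7}$$
By the facts above, $p_j\le T-q_j$ for every job. This gives (7) when $|S|<m$.

Otherwise, let $u$ be the start of the round in which the $m$-th job of $S$ is released, and let $x$ be its scale. Let $S_0$ be the set of jobs of $S$ released before $u$, and let $a$ be the number of keepers in $S_0$. The right side of (7) equals $\sum_{j\in S_0}(u-q_j)+m(T-u)$.

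Let $D$ be the work that the algorithm does during $[u,T]$ on the jobs of $S$ other than the helpers in $S_0$. In the second half of the round starting at $u$, this work goes to at most $a+h$ keepers and to the helpers of that round. Hence
$$D\le m(T-u)-(m-a-h)^+x+6\varepsilon mx.$$
The scales halve from phase to phase, so the jobs released from $u$ on satisfy $\sum r_j\le2\cdot R\cdot2m\cdot49\varepsilon x$. Each helper in $S_0$ has $p_j\le u-q_j$. Using (6) for the keepers in $S_0$,
$$\sum_{j\in S}p_j\le\sum_{j\in S_0}(u-q_j)-\frac{ax}6+D+196R\varepsilon mx.$$
Now $a/6+(m-a-h)^+\ge(m-h)/6\ge m/12$, while $6\varepsilon+196R\varepsilon\le202/2500<1/12$. This proves (7).

Proposition 7.1 with $z=1$ and $g^*=0$ gives ratio at least $FR/6=\Omega(\varepsilon^{-1}\log P)$. ∎

## 8 Deterministic Scheduling and Online Estimates

*Proof of Theorem 1.3.* Run Cascade with certified limits and $\Lambda=4/\varepsilon$, but without evictions and lanes. For the analysis only, let level $k+1$ tick when $\tau_{k+1}$ first reaches a multiple of $\Lambda2^{k+1}$.

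At such a tick, level $k$ has fewer than $m$ jobs. Each needs at most $\Lambda2^k$ more work there, so it leaves before the next tick. The proof of Lemma 4.1 therefore applies, with an additional loss of $4m\Lambda2^k+m\Lambda2^k$ in step $k$. It gives the same statement with $10m\Lambda2^k$ in place of $18m2^k$.

A job that passes through level $i$ now receives at least $2^i/\varepsilon=\Lambda2^i/4$ work there. So in the proof of Lemma 3.2 we get $\ell_j\le k+6$. Level $k$ then has at most $10m\Lambda+\Lambda\omega_k$ heavy jobs, where $\sum_k\omega_k\le8|\mathrm{OPT}(t)|$.

All non-heads are heavy, so $N_k\le11\Lambda\min\{N_k,m\}+\Lambda\omega_k$. By (4), the cost is $O(\Lambda)(\mathrm{OPT}+W+\Psi)$. The bound on $\Psi$ in the proof of Theorem 3.5 completes the proof. ∎

*Proof of Corollary 1.5.* Set $b_{j,k}=2^{k+1}/\varepsilon$ if the estimate of $j$ arrives only after this elapsed time, or if $\hat p_j/\mu_1\ge(1+1/\varepsilon)2^{k+1}$. In both cases $p_j-b_{j,k}\ge2^{k+1}$, so no job is unlucky.

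Otherwise set $b_{j,k}=p_j$. In this case $p_j\le\mu_2\hat p_j\le4\mu_1\mu_22^k/\varepsilon$.

These limits are nondecreasing, can be recognized online, and satisfy (1) with $\Lambda=4\mu_1\mu_2/\varepsilon$. The proof of Theorem 3.5 uses no other property of certified limits. ∎

## 9 Closing Remarks

On one machine, the ratio $\lceil1/\varepsilon\rceil$ of SLF cannot be improved, even with randomization. On two or more machines, randomization turns the product of the two losses into their sum. The same mechanism gives the optimal non-clairvoyant ratio $\Theta(\log(n/m))$.

Our bounds for parallel machines are tight only up to constant factors, and the deterministic one is matched only for $P\ge\varepsilon^{-2}$. Can the additive guarantee be achieved without migration? Can it be achieved without knowing $\varepsilon$ or a lower bound on the sizes?
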